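\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Lap}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Markov's inequality for exponential sums:\\ the exact asymptotic constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M_n(K)$ be the least constant for which
\[
 \|f'\|_{[0,1]}\le \M_n(K)\,\|f\|_{[0,1]}
\]
whenever $f$ is a linear combination of $n$ exponentials $e^{i\lambda t}$ with frequencies in $[-K,K]$. The inequalities of Markov and Bernstein suggest the order $n^2+K$, while Erd\'elyi's upper bound has order $n^{5/2}+K\sqrt n$. We show that neither is the true order:
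\[
 \M_n(K)=(1+o(1))\Bigl(2n^2+\frac2\pi K\log n\Bigr)
\]
as $n\to\infty$, provided that $\log(2+K)=n^{o(1)}$. The upper bound holds for all $K$. We also extend Newman's inequality on the half-line to complex exponents, with asymptotically optimal constants $4$ and $2/\pi$.

The proof adapts the method by which Houache, Szehr and Zarouf found the asymptotic constant in Sch\"affer's matrix inequality. Duality leads to analytic functions with prescribed zeros, and Jensen's formula reduces the problem to an integral of their logarithmic modulus. An explicit distribution of additional zeros gives the term $2n^2$. The logarithmic term comes from Sch\"affer's factor $\sqrt n$, spread over the frequency band.
\end{abstract}

\section{Introduction}\label{sec:intro}

A classical question in approximation theory asks how large the derivative of a bounded function can be when the function is built from few elementary pieces. For $n\ge2$ and $K>0$, let $\T_n(K)$ be the set of sums
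\[
 f(t)=\sum_{j=1}^n c_je^{i\lambda_jt},\qquad c_j\in\C,\quad \lambda_j\in[-K,K].
\]
No separation of the frequencies is assumed. We write $\|f\|_I$ for the supremum of $|f|$ on $I$.

In two limiting cases the answer is exact. When the frequencies merge at $0$, the sums become polynomials of degree $n-1$, and Markov's inequality gives $\|f'\|_{[0,1]}\le2(n-1)^2\|f\|_{[0,1]}$. On the whole line, Bernstein's inequality gives $\|f'\|_\R\le K\|f\|_\R$, regardless of $n$.

Neither result applies to $\T_n(K)$ on a bounded interval, since a sum that is small there may be very large just outside. The Markov problem for exponential sums is to determine
\[
 \M_n(K)=\sup_{0\not\equiv f\in\T_n(K)}\frac{\|f'\|_{[0,1]}}{\|f\|_{[0,1]}}.
\]
The two cases above give $\M_n(K)\ge\max\{2(n-1)^2,K\}$.

For real exponents the order of growth is known. D.~J.~Newman~\cite{Newman} proved in 1976 that sums of the functions $e^{-\lambda_jt}$, $\lambda_j\ge0$, satisfy
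\begin{equation}\label{eq:newman}
 \|f'\|_{[0,\infty)}\le11\Bigl(\sum_j\lambda_j\Bigr)\|f\|_{[0,\infty)}.
\end{equation}
C.~Frappier lowered $11$ to $8.29$, and the best constant is expected to be $4$; see \cite[Chapter~6]{BE}. Finite intervals were treated by T.~Erd\'elyi~\cite{Erdelyi07}.

For imaginary exponents the comparison theorems behind the real theory are not available. Estimates for such sums go back to P.~Tur\'an, and were developed by G.~Hal\'asz~\cite{Halasz}, F.~Nazarov~\cite{Nazarov} and G.~K\'os~\cite{Kos}. The best explicit Markov inequality known to us is due to Erd\'elyi~\cite{Erdelyi17}. Its factor has order $(n^5+\sum_j\lambda_j^2)^{1/2}$, so that
\[
 \M_n(K)\le C\bigl(n^{5/2}+K\sqrt n\bigr).
\]
Related extrapolation bounds have been obtained in work on sparse Fourier interpolation \cite{CKPS,CP,Zhang}. They contain prefactors polynomial in $n$. As we shall see, it is the exact power in such a prefactor that determines the dependence of $\M_n(K)$ on $K$.

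Our approach comes from a different problem. S.~Houache, O.~Szehr and R.~Zarouf~\cite{HSZ} recently proved that the constant $\sqrt{en}$ in Sch\"affer's inequality~\cite{Schaeffer} for inverses of matrices is asymptotically sharp. They use duality in the Wiener algebra, pass by Jensen's formula to an extremal problem for a density of zeros, and discretize the optimal density. Carrying this scheme from the disc to the half-plane gives both the order of $\M_n(K)$ and its constants.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $n_0$ such that, for all $n\ge n_0$ and all $K>0$,
\[
 \M_n(K)\le(1+\varepsilon)\Bigl(2n^2+\frac2\pi K\log n\Bigr).
\]
If $K_n>0$ and $\log(2+K_n)=n^{o(1)}$, then
\[
 \lim_{n\to\infty}\frac{\M_n(K_n)}{2n^2+\frac2\pi K_n\log n}=1.
\]
\end{theorem}

Thus polynomials remain asymptotically extremal as long as $K=o(n^2/\log n)$, and no bound $C(n^2+K)$ holds in general. Since $\M_n(K)$ increases with $n$, the bound $C(n^2+K\log n)$ holds for all $n\ge2$ and $K>0$. We do not determine the asymptotics when $K$ exceeds the stated range.

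The same argument extends \eqref{eq:newman} to complex exponents.

\begin{theorem}\label{thm:newman}
For every $\varepsilon>0$ there is $n_0$ with the following property. Let $n\ge n_0$, let $\re\lambda_j\ge0$ and $|\lambda_j|\le K$ for $1\le j\le n$, and let $f$ be a solution of $\prod_j(\frac{d}{dt}+\lambda_j)f=0$ that is bounded on $[0,\infty)$. Then
\[
 \|f'\|_{[0,\infty)}\le(1+\varepsilon)\Bigl(4\sum_{j=1}^n\re\lambda_j+\frac2\pi K\log n\Bigr)\|f\|_{[0,\infty)}.
\]
Neither $4$ nor $2/\pi$ can be replaced by a smaller number.
\end{theorem}

For real exponents with $(\max_j\lambda_j)\log n=o(\sum_j\lambda_j)$, this gives the expected constant $4$ asymptotically. It does not prove that $4$ works for every set of real exponents. Applied to matrix coefficients, it also gives a semigroup counterpart of Sch\"affer's inequality. If $T$ generates a contraction semigroup on a complex Banach space of dimension $n\ge n_0$ and has spectral radius $r(T)$, then
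\[
 \|T\|\le(1+\varepsilon)\Bigl(4\,|\re\operatorname{tr}T|+\frac2\pi\,r(T)\log n\Bigr).
\]

The two terms in Theorem~\ref{thm:main} add up for the following reason. Near an endpoint, the extremal behaviour is that of $\cos(2\sqrt{At})$, whose derivative at $0$ is $-2A$. By Jensen's formula, $\pi A$ is the integral of a logarithmic modulus along a vertical line. Annihilating $n$ frequencies within a time interval of length $1$ contributes at most $\pi n^2$ to this integral. The Cauchy--Schwarz loss $\sqrt n$, familiar from Sch\"affer's bound, contributes $\log\sqrt n$ on a band of length $2K$. Hence $A=n^2+\frac1\pi K\log n$.

Several older devices enter the proof. Blaschke products in the half-plane were already used by Newman, and annihilating functions by Tur\'an and Hal\'asz. Replacing a Riesz measure by unit masses is classical in the theory of entire functions. Our examples are made sparse by Maurey's random sampling~\cite{Pisier}, in the spirit of Bourgain's lower bound for Sch\"affer's problem \cite[Theorem~5]{GMP}. Unlike the examples in \cite{HSZ}, they are not explicit.

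\subsubsection*{Outline of the paper.}
Section~\ref{sec:duality} contains one duality estimate for each direction of Theorem~\ref{thm:main}. Subsection~\ref{sec:zeros} constructs the distribution of zeros and discretizes it, and Subsection~\ref{sec:limit} solves the limiting extremal problem. The lower bound is proved in Subsection~\ref{sec:lower}. In Subsection~\ref{sec:completion} we deduce both theorems from a local growth estimate, Proposition~\ref{prop:growth}, which is proved in Appendix~\ref{sec:appendix}.

\section{Duality and interpolation for prescribed frequencies}\label{sec:duality}

For an exponential sum $f$ and a finite complex measure $\mu$ on $[0,\infty)$, put
\[
 \Lap f(s)=\int_0^\infty f(t)e^{-st}\,dt,\qquad
 \widehat\mu(s)=\int e^{-st}\,d\mu(t),\qquad \re s>0.
\]
The function $\Lap f$ is rational, and we keep the same notation for its continuation. The transforms $\widehat\mu$, normed by the total variation $\|\mu\|$, play the role of the Wiener algebra. The letter $C$ denotes constants that may change from line to line.

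Our first estimate compares $\Lap f$ with the part of the integral on which $f$ is controlled.

\begin{proposition}\label{prop:dual-upper}
Let $f\in\T_n(K)$ with $\|f\|_{[0,1]}\le1$. Let $\Phi$ be an entire function of exponential type at most $1/2$ that vanishes at the frequencies of $f$ and satisfies $\|\Phi\|_\R\le1$. If $\re s\ge1$ and $\Phi(-is)\ne0$, then
\[
 \Bigl|\Lap f(s)-\int_0^1f(t)e^{-st}\,dt\Bigr|
 \le e^{-\re s}\Bigl(1+\frac{e^{\re s/2}}{|\Phi(-is)|}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $\zeta=-is$ and
\[
 \Xi(x)=\frac{e^{ix}-e^{i(x+\zeta)/2}\,\Phi(x)/\Phi(\zeta)}{\zeta-x}.
\]
This function is entire and belongs to $L^2(\R)$. By the Paley--Wiener theorem, $\Xi(x)=\int_0^1\xi(t)e^{ixt}\,dt$, where
\[
 \|\xi\|_1\le\|\xi\|_2=\frac{\|\Xi\|_2}{\sqrt{2\pi}}\le1+\frac{e^{\re s/2}}{|\Phi(\zeta)|}.
\]
The difference to be estimated equals
\[
 \sum_jc_j\frac{e^{i\lambda_j-s}}{s-i\lambda_j}
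 =-ie^{-s}\sum_jc_j\Xi(\lambda_j)=-ie^{-s}\int_0^1f\xi\,dt,
\]
and H\"older's inequality finishes the proof.
\end{proof}

For the lower bound we relax the condition of having few terms. Given $m\ge2$ and $N>0$, consider the functions
\begin{equation}\label{eq:relaxed}
 R(t)=P(t)+\int_{[-K,K]}e^{i\omega t}\,d\beta(\omega),
\end{equation}
where $P$ is a polynomial of degree less than $m$ and $\beta$ is a complex measure. Set
\[
 D(m,N,K)=\sup\bigl\{|R'(0)|:\ \|R\|_{[0,1]}\le1,\ \|\beta\|\le N\bigr\}.
\]
This is finite, by Markov's inequality applied to $P$.

\begin{proposition}\label{prop:dual-lower}
Let $D=D(m,N,K)$. There is a measure $\mu$ on $[0,1]$ with $\|\mu\|\le D$ such that $h(s)=s+\widehat\mu(s)$ has a zero of order at least $m$ at $0$ and
\[
 |h(i\omega)|\le D/N,\qquad -K\le\omega\le K.
\]
\end{proposition}

\begin{proof}
The functional $(P,\beta)\mapsto R'(0)$ has norm $D$ with respect to $\max\{\|R\|_{[0,1]},\|\beta\|/N\}$. By the Hahn--Banach theorem,
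\[
 R'(0)=\int R\,d\mu+\ell(\beta),\qquad \|\mu\|+N\|\ell\|\le D,
\]
for some measure $\mu$ on $[0,1]$ and some bounded functional $\ell$. Taking $\beta=0$ and $P=t^k$ gives $h^{(k)}(0)=0$ for $k<m$. Taking $P=0$ and $\beta=\delta_{-\omega}$ gives $h(i\omega)=-\ell(\delta_{-\omega})$.
\end{proof}

\section{Construction of the sharp bounds}\label{sec:construction}

\subsection{Choice and discretization of the zero distribution}\label{sec:zeros}

Proposition~\ref{prop:dual-upper} calls for a function $\Phi$ that is as large as possible off the real axis. A function of type $1/2$ has room for zeros of density $1/(2\pi)$, and some of these must give way to the prescribed zeros $\lambda_j$. We use the density
\[
 \tau(x)=\frac1\pi\sqrt{\Bigl(\frac14-G(x)^2\Bigr)_+},\qquad
 G(z)=\sum_{j=1}^n\frac1{z-\lambda_j}.
\]
The next lemma shows that its cost does not depend on the position of the $\lambda_j$.

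\begin{lemma}\label{lem:potential}
Let $\lambda_1,\dots,\lambda_n\in[-K,K]$, where repetitions and $K=0$ are allowed. There is a subharmonic function $v$ on $\C$ with $v(\bar z)=v(z)$ and
\[
 \frac1{2\pi}\Delta v=\sum_{j=1}^n\delta_{\lambda_j}+\tau(x)\,dx
\]
such that $V(z)=\frac12|\im z|-v(z)$ satisfies
\[
 V\ge0\ \text{ on }\R,\qquad V(x)=0\ \text{ for }|x|\ge K+2n,\qquad \int_\R V\,dx=\pi n^2.
\]
In the upper and lower half-planes, $V$ is the Poisson integral of these boundary values.
\end{lemma}

\begin{proof}
Let $\psi(w)=\sqrt{w^2-1/4}$ be the branch on $\C\setminus[-\frac12,\frac12]$ with $\psi(w)\sim w$ at infinity. For $\im z>0$ we have $\im G(z)<0$, so $\phi=\psi\circ G$ is holomorphic there. It extends continuously to $\R\setminus\{\lambda_j\}$, with
\[
 \phi=-i\pi\tau\quad\text{where }|G|\le\tfrac12,\qquad
 \phi=\operatorname{sgn}(G)\,\psi(|G|)\quad\text{where }|G|>\tfrac12.
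\]
Near each $\lambda_j$ the difference $\phi-G$ is holomorphic, and at infinity
\[
 \phi(z)=-\frac i2+\frac{in^2}{z^2}+O(|z|^{-3}).
\]
Define
\[
 V(z)=\re\int_z^\infty\Bigl(\phi(w)+\frac i2\Bigr)dw,\qquad \im z\ge0,
\]
and extend $V$ by symmetry. In the upper half-plane, $v_x=\re\phi$ and $v_y=-\im\phi$. The jump of $v_y$ across $\R$ and the poles of $\phi$ give the stated formula for $\Delta v$.

The function $V$ tends to $0$ at infinity and is continuous apart from logarithmic singularities at the $\lambda_j$. It is therefore the Poisson integral of its boundary values. These vanish for $|x|\ge K+2n$, because $|G|\le1/2$ there. Since $yV(iy)\to n^2$ as $y\to\infty$, their integral is $\pi n^2$.

It remains to prove that $v(x_0)\le0$ for $x_0\in\R\setminus\{\lambda_j\}$. We have $v(x_0)=\mathrm{p.v.}\int_{-\infty}^{x_0}\re\phi\,dx$. If $\lambda$ is repeated $k$ times, the two adjacent intervals on which $|G|>b$ both have length $k/b+O(b^{-2})$. The principal value may thus be computed by capping $|G|$ at $b$ and letting $b\to\infty$. Integrating over level sets gives
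\begin{equation}\label{eq:layers}
 v(x_0)=\lim_{b\to\infty}\int_{1/2}^b
 \bigl(|\{x<x_0:G>w\}|-|\{x<x_0:G<-w\}|\bigr)\psi'(w)\,dw.
\end{equation}
Let $G_0$ be the sum of those terms of $G$ with $\lambda_j<x_0$, and let $q$ be their number. Boole's identity states that
\[
 |\{G_0>w\}|=|\{G_0<-w\}|=q/w,\qquad w>0.
\]
On $(-\infty,x_0)$ we have $G\le G_0$, and $\{G_0<-w\}$ lies in this half-line. Hence the first measure in \eqref{eq:layers} is at most $q/w$ and the second is at least $q/w$. As $\psi'>0$, we obtain $v(x_0)\le0$.
\end{proof}

We now place the free zeros at the quantiles of $\tau$.

\begin{proposition}\label{prop:annihilator}
Let $n\ge2$. There is an entire function $\Phi$ of exponential type at most $1/2$, vanishing at $\lambda_1,\dots,\lambda_n$, such that $\|\Phi\|_\R\le1$ and
\[
 |\Phi(\zeta)|\ge(K+n+|\zeta|)^{-C}e^{v(\zeta)},\qquad|\im\zeta|\ge1,
\]
with an absolute constant $C$.
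\end{proposition}

\begin{proof}
Put $\sigma(t)=\int_0^t\tau$ and
\[
 E(z)=\int_\R\bigl(\lfloor\sigma(t)\rfloor-\sigma(t)\bigr)
 \Bigl(\re\frac1{z-t}+\frac t{1+t^2}\Bigr)dt.
\]
The first factor is bounded by $1$. Splitting the integral at $|t|=2(1+|z|)$, we find
\begin{equation}\label{eq:E}
 |E(z)|\le C\log(2+|z|)+C\log^+\frac1{|\im z|}.
\end{equation}
Since $\re(z-t)^{-1}=-\partial_t\log|z-t|$, we have $\frac1{2\pi}\Delta E=d\lfloor\sigma\rfloor-d\sigma$ in the sense of distributions. The Riesz measure of $v+E$ is thus a locally finite sum of unit masses. Consequently $v+E=\log|\Phi_0|$ off $\R$, where $\Phi_0$ is entire and vanishes at the $\lambda_j$ and at the jumps of $\lfloor\sigma\rfloor$.

By Lemma~\ref{lem:potential}, $v\le\frac12|\im z|$. Combining this with \eqref{eq:E} and the sub-mean value inequality on unit discs gives
\[
 |\Phi_0(z)|\le(2+|z|)^pe^{|\im z|/2},\qquad z\in\C,
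\]
for an absolute integer $p$. For $x\ge K+4n$ we have $|G|\le1/4$ and hence $\tau>1/8$. So $\Phi_0$ has $p$ distinct zeros $x_1,\dots,x_p$ in $[K+4n,K+4n+8p+8]$.

The quotient $\Phi_0(z)/\prod_k(z-x_k)$ is entire, of type at most $1/2$, and bounded on $\R$ by $(K+n)^C$; near the $x_k$ this bound follows from the maximum principle. Dividing by $(K+n)^C$ gives $\Phi$, and \eqref{eq:E} gives the lower bound.
\end{proof}

Together with Proposition~\ref{prop:dual-upper} and $V\ge0$, this yields the following.

\begin{corollary}\label{cor:tail}
If $f\in\T_n(K)$, $\|f\|_{[0,1]}\le1$ and $\re s\ge1$, then
\[
 \Bigl|\Lap f(s)-\int_0^1f(t)e^{-st}\,dt\Bigr|
 \le(K+n+|s|)^Ce^{V(-is)-\re s}.
\]
\end{corollary}

\subsection{The limiting extremal problem}\label{sec:limit}

After rescaling near an endpoint, the two directions of Theorem~\ref{thm:main} lead to a pair of dual problems. Both have the value $2$, and the relevant extremal function is $\cos(2\sqrt t)$.

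\begin{proposition}\label{prop:limit}
\textup{(i)} Let $F$ be entire, with $|F(w)|\le e^{2\sqrt{|w|}}$ on $\C$ and $\|F\|_{[0,\infty)}\le1$. Then $|F'(0)|\le2$. If $F$ is bounded on $\R$, then $F$ is constant.

\textup{(ii)} Let $\mu$ be a finite measure on $[0,\infty)$ such that $h(s)=s+\widehat\mu(s)$ satisfies
\[
 |h(s)|\le2|s+2|\,e^{-\re(1/s)},\qquad\re s>0.
\]
Then $\|\mu\|\ge2$.
\end{proposition}

\begin{proof}
(i) The function $F(x^2)$ has exponential type at most $2$ and is bounded by $1$ on $\R$. Two applications of Bernstein's inequality give $2|F'(0)|\le4$. The last assertion is Bernstein's inequality for $F$ itself, which has exponential type $0$.

(ii) Fix $0<\kappa<1$ and let $F(t)=\cos(2\sqrt{\kappa t})$. Comparing power series shows that its Borel transform is
\[
 \mathcal B(p)=\sum_{k\ge0}\frac{F^{(k)}(0)}{p^{k+1}}
 =\frac1p\Bigl(1-\frac{2\kappa}p\int_0^1e^{-\kappa(1-u^2)/p}\,du\Bigr).
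\]
For $0<\varepsilon<1/4$, let $\Gamma$ be the circle with diameter $[0,\sqrt\varepsilon]$. It encloses $\varepsilon$, so
\[
 F_\varepsilon(t):=e^{-\var\text{\hspace{0pt}}\varepsilon t}F(t)
 =-\frac1{2\pi i}\oint_\Gamma\mathcal B(\varepsilon-s)e^{-st}\,ds.
\]
Since $|e^{-st}|\le1$ for $s\in\Gamma$ and $t\ge0$, Fubini's theorem gives
\[
 \int F_\varepsilon\,d\mu-F_\varepsilon'(0)
 =-\frac1{2\pi i}\oint_\Gamma\mathcal B(\varepsilon-s)h(s)\,ds.
\]
On $\Gamma\setminus\{0\}$,
\[
 \re\frac1s=\frac1{\sqrt\varepsilon},\qquad|s-\varepsilon|\ge\varepsilon,\qquad
 \re\frac1{s-\varepsilon}\le\frac1{\sqrt\varepsilon-\varepsilon}.
\]
The integrand is therefore at most
$C\varepsilon^{-2}\exp\bigl(\frac\kappa{\sqrt\varepsilon-\varepsilon}-\frac1{\sqrt\varepsilon}\bigr)$, which tends to $0$ with $\varepsilon$. As $|F_\varepsilon|\le1$ on $[0,\infty)$ and $F_\varepsilon'(0)=-2\kappa-\varepsilon$, we obtain $\|\mu\|\ge2\kappa$. Let $\kappa\to1$.
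\end{proof}

\subsection{Jensen's formula and the lower bound}\label{sec:lower}

Fix $0<\eta<1/2$ and put
\[
 m=\lceil(1-\eta)n\rceil,\qquad N=n^{1/2-\eta},\qquad A=m^2+\frac2\pi K\log N,
\]
where $K=K_n>0$ is arbitrary. Both $K/A$ and $(m\log n)/A$ tend to $0$.

\begin{proposition}\label{prop:relaxed}
We have $\liminf_{n\to\infty}D(m,N,K)/A\ge2$.
\end{proposition}

\begin{proof}
Suppose that $D=D(m,N,K)\le dA$ along a subsequence, with $d<2$. Take $\mu$ and $h$ from Proposition~\ref{prop:dual-lower}.

\smallskip\noindent\emph{Step 1: The contribution of the multiple zero.}
The entire function $\Psi(z)=e^{iz/2}h(iz)/z$ is $O(e^{|\im z|/2})$ and has a zero of order at least $m-1$ at $0$. Moreover $|\Psi(x)|\le1+D$ for real $|x|\ge1$. Let $v$ and $V$ be given by Lemma~\ref{lem:potential} for $m-1$ points at the origin.

In the plane slit along $\{x\in\R:|x|\ge2(m-1)\}$, the function $\log|\Psi|-v$ is subharmonic and bounded above. On the slits it is at most $\log(1+D)$, and by the extended maximum principle this bound holds everywhere. Thus
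\[
 \log\frac{|h(ix)|}A\le\log(6m)-V(x),\qquad|x|\le2m.
\]

\smallskip\noindent\emph{Step 2: The contribution of the band.}
For $2m\le|x|\le K$ we have $|h(ix)|/A\le2/N$. With $X=\max\{K,2m\}$, it follows that
\begin{align}
 \int_{-X}^X\log\frac{|h(ix)|}A\,dx
 &\le-\pi(m-1)^2-2K\log N+O(m\log n+K)\notag\\
 &=-\pi A(1+o(1)).\label{eq:mass}
\end{align}

\smallskip\noindent\emph{Step 3: Passage to the limit.}
Write $h(As)/A=s+\widehat\mu_n(s)$, so that $\|\mu_n\|\le d$. The function
\[
 k_n(s)=\frac{s+\widehat\mu_n(s)}{2(s+2)}
\]
is bounded by $1$ in the right half-plane. By \eqref{eq:mass}, the integral of $\log|k_n(ix)|$ over $|x|\le X/A$ is at most $-\pi+o(1)$. This interval shrinks to $0$, where the Poisson kernel of a point $s$ equals $\frac1\pi\re(1/s)$. The Poisson--Jensen inequality therefore gives
\[
 \limsup_n\log|k_n(s)|\le-\re(1/s),\qquad\re s>0.
\]
Any limit point of $(\mu_n)$ in the weak-$*$ topology of $C_0[0,\infty)^*$ satisfies the hypothesis of Proposition~\ref{prop:limit}(ii) and has norm at most $d<2$. This is a contradiction.
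\end{proof}

\begin{corollary}\label{cor:lower}
If $\log(2+K_n)=n^{o(1)}$, there are $f_n\in\T_n(K_n)$ with $\|f_n\|_{[0,1]}\le1$ and
\[
 |f_n'(0)|\ge(1-o(1))\Bigl(2n^2+\frac2\pi K_n\log n\Bigr).
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:relaxed}, there is $R$ as in \eqref{eq:relaxed} with $\|R\|_{[0,1]}\le1$, $\|\beta\|\le N$ and $|R'(0)|\ge(2-o(1))A$. Write $d\beta=\theta\,d|\beta|$ with $|\theta|=1$. Put $n'=n-m$, draw $\omega_1,\dots,\omega_{n'}$ independently from $|\beta|/\|\beta\|$, and set
\[
 S(t)=\frac{\|\beta\|}{n'}\sum_{j=1}^{n'}\theta(\omega_j)e^{i\omega_jt},\qquad
 Z(t)=S(t)-\int e^{i\omega t}\,d\beta(\omega).
\]
If $\beta=0$, take $S=0$. Each $Z(t)$, and also $Z'(0)/K$, is an average of $n'\ge\eta n-1$ independent centred variables bounded by $2N$. By Hoeffding's inequality, each of them exceeds $n^{-\eta/2}$ in modulus with probability at most $4\exp(-c_\eta n^\eta)$, where $c_\eta>0$.

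Apply this at the points of a grid in $[0,1]$ of mesh $1/((1+K)n)$. The number of points is $\exp(n^{o(1)})$, and $|Z'|\le2NK$ on $\R$. For large $n$ there is thus an outcome with $\|Z\|_{[0,1]}=o(1)$ and $|Z'(0)|=o(K)$.

As $\delta\to0$, the function $P\bigl((e^{i\delta t}-1)/(i\delta)\bigr)$ converges to $P$ in $C^1[0,1]$, and its frequencies are among $0,\delta,\dots,(m-1)\delta$. Adding it to $S$, with $\delta$ small enough, gives $f\in\T_n(K)$ with $\|f\|_{[0,1]}\le1+o(1)$ and $|f'(0)|\ge(2-o(1))A$. Finally,
\[
 2A\ge(1-2\eta)\Bigl(2n^2+\frac2\pi K\log n\Bigr).
\]
Normalize $f$ and let $\eta$ tend to $0$ slowly with $n$.
\end{proof}

\subsection{Local growth and completion of the proof}\label{sec:completion}

The upper bounds rest on the following estimate, in which $n$ may run through any sequence of integers tending to infinity.

\begin{proposition}\label{prop:growth}
Let $K_n>0$ and suppose that one of the following holds.
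\begin{enumerate}
\item[\textup{(I)}] $f_n\in\T_n(K_n)$, $\|f_n\|_{[0,1]}\le1$, and $b_n=n^2$.
\item[\textup{(II)}] $f_n$ is as in Theorem~\ref{thm:newman} with $K=K_n$, $\|f_n\|_{[0,\infty)}\le1$, and $b_n=2\sum_j\re\lambda_j$.
\end{enumerate}
Assume that $b_n=O(K_n\log n)$, and put $A_n=b_n+\frac1\pi K_n\log n$. Then
\[
 |f_n(w/A_n)|\le\exp\bigl((2+o(1))\sqrt{|w|}\bigr)
\]
uniformly for $w$ in compact subsets of $\C$.
\end{proposition}

The proof is in Appendix~\ref{sec:appendix}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:newman}]
\emph{Step 1: The upper bounds.}
Suppose that one of them fails. Then for some $\varepsilon\in(0,1)$ and infinitely many $n$ there are $f_n$ as in (I) or (II), and points $t_n$ of the relevant interval, with $|f_n'(t_n)|>2(1+\varepsilon)A_n$. Replacing $K_n$ by $\max\{K_n,\varepsilon b_n/\log n\}$ multiplies $A_n$ by at most $1+\varepsilon/\pi$. So we may assume that
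\[
 b_n=O(K_n\log n),\qquad|f_n'(t_n)|\ge2(1+\varepsilon/3)A_n.
\]

In case (II), a translation reduces us to $t_n=0$. By Proposition~\ref{prop:growth}, a subsequence of $f_n(w/A_n)$ converges locally uniformly to a function $F$ as in Proposition~\ref{prop:limit}(i). But $|F'(0)|\ge2(1+\varepsilon/3)$, a contradiction.

In case (I), by reflection and passage to a subsequence we may assume that $t_n\to t_*\in[0,\frac12]$. The sums $f_n(t_n+(1-t_n)t)$ again satisfy (I). As before they produce a limit $F$, now with
\[
 |F'(0)|\ge2(1+\varepsilon/3)(1-t_*)>0.
\]
If $t_*=0$, this contradicts $|F'(0)|\le2$. If $t_*>0$, then $F$ is bounded on all of $\R$ and hence constant, which is again a contradiction.

\smallskip\noindent\emph{Step 2: Sharpness.}
Corollary~\ref{cor:lower} completes the proof of Theorem~\ref{thm:main}.

For the constant $4$ in Theorem~\ref{thm:newman}, let $T_{n-1}$ be the Chebyshev polynomial and $f(t)=T_{n-1}(2e^{-t}-1)$. Its exponents are $0,1,\dots,n-1$, with sum $n(n-1)/2$, while $\|f\|_{[0,\infty)}=1$ and $|f'(0)|=2(n-1)^2$.

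For the constant $2/\pi$, take $f_n$ from Corollary~\ref{cor:lower} with $K_n=n^3$. Tur\'an's lemma (see \cite{Nazarov}) states that there is an absolute constant $C_0\ge1$ such that
\[
 \|f\|_{[0,t]}\le(C_0t)^{n-1}\|f\|_{[0,1]},\qquad t\ge1,
\]
for every sum of $n$ exponentials with real frequencies. Hence $e^{-C_0nt}f_n(t)$ is bounded by $1$ on $[0,\infty)$. Its exponents have modulus at most $(1+o(1))n^3$, and their real parts add up to $C_0n^2$. Its derivative at $0$ has modulus at least $(\frac2\pi-o(1))n^3\log n$.
\end{proof}

\medskip
\noindent\textbf{AI statement.}
This article was written by an AI system. Apart from \cite{HSZ}, the literature is quoted from memory. The proofs use only Tur\'an's lemma, as stated above, and textbook results.

\appendix
\section{Appendix: Proof of Proposition~\ref{prop:growth}}\label{sec:appendix}

We first bound the Laplace transform in the complex plane and then invert it. It is enough to argue along a subsequence on which
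\[
 \frac{A_n}{K_n\log n}\longrightarrow\alpha\in[1/\pi,\infty).
\]
We drop the index from $f_n$ and $K_n$, and put
\[
 g(s)=K\,\Lap f(Ks),\qquad u_n(s)=\frac{\log^+|g(s)|}{\log n},\qquad\Omega=\{|s|>1\}.
\]
The rational function $g$ vanishes at infinity. Counted with multiplicity, its poles are among the points $p_j=i\lambda_j/K$ in case (I) and $p_j=-\lambda_j/K$ in case (II). All of these satisfy $|p_j|\le1$ and $\re p_j\le0$. In particular, $u_n$ is subharmonic in $\Omega$.

\subsection{Uniform control of the Laplace transform}

\begin{lemma}\label{lem:laplace}
Uniformly on compact subsets of $\Omega$,
\[
 u_n(s)\le U(s)+o(1),\qquad U(s)=\alpha\,\frac{\max\{-\re s,0\}}{(|s|-1)^2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The right half-plane.}
Write $g=g_0+g_1$, where $g_0(s)=\int_0^Kf(t/K)e^{-st}\,dt$ in case (I) and $g_0=g$ in case (II). In both cases, by a direct estimate and Plancherel's theorem,
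\begin{equation}\label{eq:g0}
 |g_0(s)|\le\frac1{\re s}\quad(\re s>0),\qquad
 \int_\R|g_0(1/n+i\omega)|^2\,d\omega\le\pi n.
\end{equation}

In case (II), put $W=0$. In case (I), put $W(s)=V(-iKs)$, with $V$ from Lemma~\ref{lem:potential}. This is the Poisson integral of a nonnegative function on the imaginary axis, supported in $|\omega|\le1+2n/K$, with integral $\pi b_n/K=O(\log n)$. Here $K\ge n^{3/2}$ for large $n$, so that $2n/K\to0$ and $K/n\ge K^{1/3}$. Powers of $K$ are therefore absorbed by $e^{-K\re s/2}$ when $\re s\ge1/n$, and Corollary~\ref{cor:tail} gives
\begin{equation}\label{eq:g1}
 |g_1(s)|\le(2+|s|)^C\exp\bigl(W(s)-\tfrac12K\re s\bigr),\qquad\re s\ge1/n.
\end{equation}
Two consequences of \eqref{eq:g0} and \eqref{eq:g1} hold in both cases. First, $g$ is bounded uniformly in $n$ on compact subsets of $\{\re s>0\}$, so $u_n\to0$ uniformly there. Second,
\begin{equation}\label{eq:line}
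 \log^+|g(s)|\le\log(1+|g_0(s)|)+W(s)+C\log(2+|s|),\qquad\re s\ge1/n.
\end{equation}

\smallskip\noindent\emph{Step 2: The left half-plane.}
Let $B$ be the Blaschke product of the half-plane $\{\re s<1/n\}$ with zeros $p_j$. Then $gB$ is bounded and holomorphic there. Put $d=1/n-\re s$ and $d_j=1/n-\re p_j$. The $j$-th factor of $B$ has modulus $(1+4dd_j/|s-p_j|^2)^{-1/2}$. The Poisson--Jensen inequality thus gives, for $d>0$,
\begin{equation}\label{eq:PJ}
 \log^+|g(s)|\le\frac d\pi\int_\R\frac{\log^+|g(1/n+i\omega)|}{|s-1/n-i\omega|^2}\,d\omega
 +d\sum_{j=1}^n\frac{2d_j}{|s-p_j|^2}.
\end{equation}
The sum $\sum_j2d_j$ equals $2$ in case (I) and $2+b_n/K$ in case (II).

Insert \eqref{eq:line} into \eqref{eq:PJ} and use $|g_0|\le n$. The term $W$ contributes its value at the reflection of $s$ in the line $\re s=1/n$, which is $O(\log n)$ locally uniformly in $\Omega$. Together with \eqref{eq:line}, this shows that the functions $u_n$ are locally uniformly bounded in $\Omega$ for large $n$.

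\smallskip\noindent\emph{Step 3: The line outside the band.}
We claim that
\begin{equation}\label{eq:outside}
 u_n(1/n+i\omega)\longrightarrow0,\qquad|\omega|>1.
\end{equation}
Fix $0<\varrho<|\omega|-1$ and $0<\delta<\varrho/2$, and consider the half-disc
\[
 \{s:\ |s-\delta-i\omega|<\varrho,\ \re s<\delta\}.
\]
On its diameter $u_n\to0$ uniformly, by Step~1. On its arc $u_n$ is bounded independently of $\delta$, by Step~2. The harmonic measure of the arc at $1/n+i\omega$ is $O(\delta/\varrho)$. Letting $n\to\infty$ and then $\delta\to0$ proves \eqref{eq:outside}.

\smallskip\noindent\emph{Step 4: The band.}
Fix $s\in\Omega$ with $\re s<0$, and $1<\gamma<|s|$. For $|\omega|>\gamma$, inequality \eqref{eq:line} gives $u_n(1/n+i\omega)\le C_\gamma\log(2+|\omega|)$. By \eqref{eq:outside} and dominated convergence, this range contributes $o(\log n)$ to \eqref{eq:PJ}.

On the remaining range, the concavity of the logarithm and \eqref{eq:g0} give
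\[
 \int_{-\gamma}^\gamma\log\bigl(1+|g_0(1/n+i\omega)|\bigr)\,d\omega
 \le2\gamma\log\Bigl(1+\sqrt{\frac{\pi n}{2\gamma}}\Bigr)=\gamma\log n+O(1).
\]
In case (I), the integral of $W$ along the line is $\pi b_n/K$. In case (II), the term $b_n/K$ comes from $\sum_j2d_j$ instead. In either case, \eqref{eq:PJ} becomes
\[
 \log^+|g(s)|\le\frac{|\re s|}{(|s|-\gamma)^2}\Bigl(\frac\gamma\pi\log n+\frac{b_n}K\Bigr)+o(\log n).
\]
Letting $\gamma\downarrow1$, we obtain $\limsup_nu_n(s)\le U(s)$.

By Step~1, the same inequality holds when $\re s>0$. The function $U$ is continuous in $\Omega$, and the $u_n$ are subharmonic and locally uniformly bounded there. The sub-mean value inequality and Fatou's lemma (that is, Hartogs' lemma) make the bound locally uniform.
\end{proof}

\subsection{The inversion integral}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Fix $\rho>3$, put $r=\alpha/\rho^2$, and let $\Gamma$ be the boundary of $\{|s|\le\rho,\ \re s\le2\}$. This contour lies in $\Omega$ and encloses all poles of $g$. Hence
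\[
 f\Bigl(\frac{z\log n}K\Bigr)=\frac1{2\pi i}\oint_\Gamma g(s)\,n^{sz}\,ds.
\]
By Lemma~\ref{lem:laplace}, the subharmonic function
\[
 H_n(z)=\frac1{\log n}\log\Bigl|f\Bigl(\frac{z\log n}K\Bigr)\Bigr|
\]
satisfies $H_n(z)\le\max_{s\in\Gamma}\{U(s)+\re(sz)\}+o(1)$, uniformly for $|z|=r$.

Write $z=re^{i\theta}$ with $0\le\theta\le2\pi$. In the rest of the proof, constants depend only on $\alpha$. On the part of $\Gamma$ with $\re s\le0$ we have $s=\rho e^{i\varphi}$, and
\[
 U(s)+\re(sz)=\frac\alpha\rho\bigl(\cos(\varphi+\theta)-\cos\varphi\bigr)+O(\rho^{-2})
 \le\frac{2\alpha}\rho\sin\frac\theta2+O(\rho^{-2}).
\]
On the rest of $\Gamma$ we have $U=0$ and
\[
 \re(sz)\le2r+\rho r|\sin\theta|\le\frac{2\alpha}\rho\sin\frac\theta2+O(\rho^{-2}).
\]
Choose the branch of $\sqrt z$ with $\im\sqrt z\ge0$. For large $n$ we then have
\[
 H_n(z)-2\sqrt\alpha\,\im\sqrt z\le C\rho^{-2},\qquad|z|=r.
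\]

The left-hand side is subharmonic in the disc $|z|<r$ slit along $[0,r]$. It is nonpositive on the slit, because $|f|\le1$ on $[0,r\log n/K]$; in case (I) this segment lies in $[0,1]$ for large $n$. In the slit disc, the harmonic measure of the circle at $z$ is at most $C\sqrt{|z|/r}$. Therefore
\[
 H_n(z)\le\bigl(2\sqrt\alpha+C/\rho\bigr)\sqrt{|z|},\qquad|z|\le r.
\]
For $w$ in a compact set, take
\[
 z=\frac{wK}{A_n\log n}=\frac{(1+o(1))\,w}{\alpha\log^2n}.
\]
This gives $\log|f(w/A_n)|\le(2+C/\rho+o(1))\sqrt{|w|}$. Since $\rho$ can be taken arbitrarily large, the proposition follows.
\end{proof}

\end{document}
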